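# Complementation of the Rademacher subspace in weighted symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astashkin described the weights $w$ for which the orthogonal Rademacher projection is bounded in a weighted symmetric space $X(w)$. We extend his theorem to arbitrary projections. For separable $X$, the Rademacher functions are an unconditional basis of a complemented subspace of $X(w)$ if and only if $G\subset X\subset G'$ and $w$ is a Rademacher multiplicator of $X$. No condition on $1/w$ is needed. For nonseparable $X$, a weight can make the subspace complemented although $X\not\subset G'$. We also find sharp explicit conditions on the distribution of the weight, and characterize the spaces whose Rademacher multiplicator space is symmetric.

## 1. Introduction

### Notation

Scalars are real, and $m$ is Lebesgue measure on $[0,1]$. As in [1], $X$ is a symmetric space on $[0,1]$ that is isometrically contained in its second Köthe dual $X''$. The closure of $L_\infty$ in $X$ is $X_\circ$, and $G=(\operatorname{Exp}L^2)_\circ$. We write $f^*$ for the decreasing rearrangement, and $f\sim h$ if $f^*=h^*$.

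A *weight* is a measurable function $w$ with $0<w<\infty$ a.e. The space $X(w)=\{f:fw\in X\}$ has norm $\|fw\|_X$. It contains the Rademacher functions $r_k$ exactly when $w\in X$. Their closed span in $X(w)$ is then denoted by $\mathcal R_w$. Put
$$Ra=\sum_k a_kr_k\quad(a\in\ell_2),\qquad c(f)=\Big(\int_0^1 fr_k\Big)_{k\ge1},\qquad Pf=R\,c(f).$$

The *multiplicator space* $\mathcal M(X)$ consists of all $f$ such that $fRa\in X$ whenever $Ra\in X$. Its *symmetric kernel* $\operatorname{Sym}(X)$ consists of all $f$ such that every $h\sim f$ belongs to $\mathcal M(X)$. With $\gamma(t)=\log^{1/2}(e/t)$ and $(f\otimes\gamma)(s,t)=f(s)\gamma(t)$, define
$$\mathcal S(X)=\{f:\ f^*\gamma\in X''\},\qquad \mathcal T(X)=\{f\in X:\ (f\otimes\gamma)^*\in X''\}.$$

### Known results

Rodin and Semenov [10] proved that $(r_k)$ is equivalent in $X$ to the unit vector basis of $\ell_2$ if and only if $G\subset X$. Rodin and Semenov [11], and Lindenstrauss and Tzafriri [9, Theorem 2.b.4], proved that its span is complemented in $X$ if and only if $G\subset X\subset G'$. This is also equivalent to the boundedness of $P$.

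Weighted Khintchine inequalities are due to Veraar [12] and to Astashkin and Curbera [6]. The best result on projections in $X(w)$ that I know is the following.

**Theorem A** (Astashkin [1]). *Suppose $L_\infty\subset X(w)\subset L_1$. Then $P$ is bounded in $X(w)$ if and only if $G\subset X\subset G'$, $w\in\mathcal M(X)$ and $1/w\in\mathcal M(X')$. In particular, $P$ is bounded if*
$$w\in\mathcal S(X)\quad\text{and}\quad 1/w\in\mathcal S(X').\tag{1}$$

Astashkin and Curbera [5, Proposition 3.1 and Corollary 3.2] showed that, for $G\subset X$,
$$\operatorname{Sym}(X)=\mathcal S(X),\qquad \|f\|_{\operatorname{Sym}(X)}\asymp\|f^*\gamma\|_{X''}.\tag{2}$$
They also obtained partial answers to the question of when $\mathcal M(X)$ is symmetric.

- It is not symmetric if the fundamental function $\varphi$ of $X$ has positive lower dilation index [3].
- It equals $L_\infty$ if and only if $\gamma\notin X_\circ$ [4]. This covers the case $G\not\subset X$.
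- It is symmetric for Lorentz, Marcinkiewicz and certain intermediate spaces when $\varphi(t)\le C\varphi(t^2)$ [5].

The monograph [2] is a general reference. I have not had access to the full texts of [2], [5] and [7], and I use (2) in the form stated in [1].

### New results

A weight destroys the symmetry that reduces an arbitrary projection to $P$. Thus Theorem A does not decide when $\mathcal R_w$ is complemented.

Call a set $D\subset[0,1]$ *large* if $m(D)\ge11/12$. The Gram matrix $\Gamma_D=(\int_Dr_jr_k)_{j,k}$ is then invertible on $\ell_2$ (Lemma 6), and we put
$$P_Df=R\,\Gamma_D^{-1}c(\chi_Df).$$
In particular $P_{[0,1]}=P$. Boundedness of $P_D$ in $X(w)$ includes the requirement that $\chi_Df\in L_1$ and $c(\chi_Df)\in\ell_2$ for all $f\in X(w)$.

Call a bounded projection $Q$ onto $\mathcal R_w$ *integral* if $Qf=\sum_k(\int fh_k)r_k$ a.e. for some functions $h_k\in X(w)'$.

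**Theorem 1.** *Let $w\in X$ be any weight.*

**(a)** *If $\mathcal R_w$ is complemented in $X(w)$, then $w\in\mathcal T(X)$ and $G\subset X$. If moreover $w\in X_\circ$, or the projection is integral, then $X\subset G'$.*

**(b)** *The following are equivalent:*

1. *$G\subset X\subset G'$ and $w\in\mathcal M(X)$.*
2. *$P_D$ is bounded in $X(w)$ for some large set $D$.*
3. *$(r_k)$ is an unconditional basis of $\mathcal R_w$, and there is an integral projection onto $\mathcal R_w$.*

*If $w\in X_\circ$, in particular if $X$ is separable, "an integral projection" can be replaced by "a bounded projection".*

**(c)** *For a given large set $D$, the operator $P_D$ is bounded in $X(w)$ if and only if $G\subset X\subset G'$, $w\in\mathcal M(X)$ and $\chi_D/w\in\mathcal M(X')$.*

Theorem A is the case $D=[0,1]$ of (c). The classical complementation theorem is the case $w=1$ of (b), where unconditionality is automatic. Part (b) applies, for example, to $L_p(e^{-1/t})$ with $1<p<\infty$, where $P$ is not even defined.

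Unconditionality cannot be dropped from (b), since $L_2(w)$ is a Hilbert space and $\mathcal M(L_2)\ne L_2$. The extra hypothesis in (a) cannot be dropped either.

**Theorem 2.** *There are a symmetric space $X\supset L_2$ with the Fatou property and a weight $w\in\mathcal M(X)$, $w\ge1$, such that $X\not\subset G'$ but $\mathcal R_w$ is complemented in $X(w)$.*

Membership in $\mathcal M(X)$ is itself an operator inequality. The next theorem gives explicit conditions, and shows what the distribution of a weight determines. It uses the measure-preserving map
$$\tau=\sum_{i\ge1}2^{-i-1}\,(1-r_{3i-2}r_{3i-1}r_{3i}).$$

**Theorem 3.** *Let $v\in X$ be a weight.*

**(a)** *$P$ is bounded in $X(w)$ for some weight $w\sim v$ if and only if $v\in\mathcal T(X)$ and $1/v\in\mathcal T(X')$. One can then take $w=v\circ\tau$.*

**(b)** *Let $v\in X_\circ$. Then $\mathcal R_w$ is complemented for some weight $w\sim v$ if and only if $v\in\mathcal T(X)$ and $X\subset G'$. One can again take $w=v\circ\tau$.*

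**(c)** *Suppose that no disjoint sequence in $X_\circ$ is equivalent to the unit vector basis of $\ell_2$. Then $\mathcal R_w$ is complemented for every weight $w\sim v$ if and only if $v\in\mathcal S(X)$ and $X\subset G'$.*

For example, let $1<p<\infty$, so that $\mathcal T(L_p)=L_p$. Every weight with $v\in L_p$ and $1/v\in L_{p'}$ has a rearrangement for which $P$ is bounded. For $p\neq2$, all rearrangements of $v$ give a complemented subspace exactly when $\int_0^1v^*(t)^p\log^{p/2}(e/t)\,dt<\infty$.

Finally, we determine when the multiplicator conditions coincide with the explicit ones.

**Theorem 4.** *Let $G\subset X$. The following are equivalent:*

1. *$\mathcal M(X)=\operatorname{Sym}(X)$, that is, $\mathcal M(X)$ is symmetric.*
2. *$\mathcal T(X)=\mathcal S(X)$.*
3. *There is a constant $C$ such that, for all $f$,*
$$\|f^*(t^2)\gamma(t)\|_{X''}\le C\,\|f^*(t)\gamma(t)\|_{X''}.\tag{3}$$

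Example 10 shows that the fundamental function of $X$ does not determine whether (3) holds.

**Corollary 5.** **(a)** *Let $X\supset G$ satisfy (3), and let $w\in X$ be any weight. Then $\mathcal R_w$ is complemented if and only if $X\subset G'$ and $w\in\mathcal S(X)$.*

**(b)** *Let $G\subset X\subset G'$. Condition (1) characterizes the weights for which $P$ is bounded if and only if both $X$ and $X'$ satisfy (3).*

I do not claim a complementation criterion for each individual weight in $\mathcal T(X)\setminus\mathcal M(X)$. The case $X=L_2$ and Theorem 3(c) show that both answers occur there.

## 2. Preliminaries

For a random variable $F$ on any probability space, write $\|F\|=\|F^*\|_{X''}\in[0,\infty]$. We use the following standard facts (see [8], [9]).

- **(F1)** If $K\ge1$ and $\mathbb P(|F|>\lambda)\le K\,\mathbb P(|H|>\lambda)$ for all $\lambda>0$, then $\|F\|\le K\|H\|$. This is the usual bound for dilations.
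- **(F2)** Conditional expectations do not increase $\|\cdot\|$.
- **(F3)** The norm $\|\cdot\|$ has the Fatou property. If $F_n\to F$ in distribution, then $F_n^*\to F^*$ a.e., so $\|F\|\le\liminf\|F_n\|$.
- **(F4)** $G\subset X$ if and only if $\gamma\in X''$. Also, $X\subset G'$ if and only if $G\subset X'$.

Note that $m\{\gamma>\lambda\}=\min(1,e^{1-\lambda^2})$. Throughout, $g$ is a standard Gaussian variable. There is an absolute $c_0>0$ such that $\mathbb P(|g|>\lambda)\ge c_0\,m\{\gamma>\lambda\}$ for all $\lambda>0$, and $g^*\ge c_0\gamma$ on $(0,1/2)$.

Put
$$\mu_X(f)=\sup\{\|fRa\|:\|a\|_2\le1\}.$$
By (F3), it suffices to take finitely supported $a$. If $f\in X$ and $\mu_X(f)<\infty$, then $\sum a_kfr_k$ converges in $X$ for every $a\in\ell_2$. Hence, when $G\subset X$, we have $\mathcal M(X)=\{f\in X:\mu_X(f)<\infty\}$, and $\mu_X$ is an equivalent norm on this Banach function lattice.

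Estimates of the following type appear in [12] and [6].

**Lemma 6.** *If $D$ is large and $a\in\ell_2$, then*
$$\tfrac12\|a\|_2^2\le\int_D(Ra)^2\le\|a\|_2^2,\qquad \int_D|Ra|\ge\tfrac25\|a\|_2 .$$
*For every weight $w\in X$ there is $C_w$ such that $\|a\|_2\le C_w\|wRa\|$. Every element of $\mathcal R_w$ equals $Ra$ for a unique $a\in\ell_2$.*

*Proof.* The Khintchine inequalities give $\|Ra\|_4^4\le3\|a\|_2^4$ and, with Szarek's constant, $\|Ra\|_1\ge2^{-1/2}\|a\|_2$. By Cauchy–Schwarz, $\int_{D^c}(Ra)^2\le\frac12\|a\|_2^2$ and $\int_{D^c}|Ra|\le12^{-1/2}\|a\|_2$. This proves the displayed inequalities.

The set $\{w\ge\kappa\}$ is large for small $\kappa>0$, and $X''\subset L_1$. This gives $C_w$. The last assertion follows because convergence in $X(w)$ implies convergence in measure. ∎

Say that $Z$ is *$s$-subgaussian given* a $\sigma$-algebra $\mathcal F$ if $\mathbb E[e^{\lambda Z}\mid\mathcal F]\le e^{\lambda^2s^2/2}$ for all real $\lambda$. A sum $Ra$ independent of $\mathcal F$ has this property with $s=\|a\|_2$.

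**Lemma 7.** *If $Z$ is $s$-subgaussian given $\mathcal F$ and $f$ is $\mathcal F$-measurable, then $\|fZ\|\le\sqrt2\,s\,\|f\otimes\gamma\|$.*

*Proof.* Chernoff's bound gives
$$\mathbb P(|Z|>\lambda\mid\mathcal F)\le\min(1,2e^{-\lambda^2/(2s^2)})\le m\{\sqrt2\,s\gamma>\lambda\}.$$
Conditioning on $\mathcal F$, we get $(fZ)^*\le\sqrt2\,s\,(f\otimes\gamma)^*$. ∎

**Lemma 8.** *Partition $\mathbb N$ into sets $B_i$, each a singleton or a triple, and put $\varepsilon_i=\prod_{k\in B_i}r_k$. The $\varepsilon_i$ are independent symmetric signs. If $f$ is a measurable function of $(\varepsilon_i)$ and $a\in\ell_2$ is supported on the union of the triples, then*
$$\|fRa\|\le2\|f\otimes\gamma\|\,\|a\|_2 .$$

*Proof.* The first assertion is clear. Write $a=a'+a''$, where $a'$ is supported on the first two elements of each triple and $a''$ on the third. Any two of three independent symmetric signs are jointly independent of the product of all three. So each of $Ra'$ and $Ra''$ is independent of the whole family $(\varepsilon_i)$. Apply Lemma 7 to each, and use $\|a'\|_2+\|a''\|_2\le\sqrt2\|a\|_2$. ∎

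In particular, $\tau$ preserves measure and
$$\mu_X(f\circ\tau)\le2\|f\otimes\gamma\|.\tag{4}$$

The next lemma develops the central limit argument of [10]. The resulting tensor condition is closely related to the tail multiplicators of [7]. The feature we need is that only part of each coefficient vector has to be flat.

**Lemma 9.** *Let $f\in X$, and let $(b^{(n)})$ be a bounded sequence in $\ell_2$ with $\sup_n\|fRb^{(n)}\|<\infty$. Suppose there are finite sets $F_n\subset\{n+1,n+2,\dots\}$ with*
$$\max_{k\in F_n}|b^{(n)}_k|\to0,\qquad \liminf_n\sum_{k\in F_n}|b_k^{(n)}|^2>0.$$
*Then $f\in\mathcal T(X)$.*

*Proof.* Put
$$Y_n=\sum_{k\in F_n}b_k^{(n)}r_k,\qquad Z_n=Rb^{(n)}-Y_n,\qquad f_n=\mathbb E[f\mid r_1,\dots,r_n].$$
Then $Y_n$ is independent of $(f_n,Z_n)$. Also $f_n\to f$ in $L_1$, and $(Z_n)$ is bounded in $L_2$.

By tightness and Lindeberg's theorem, a subsequence of $(f_n,Z_n,Y_n)$ converges in distribution to $(\tilde f,Z,\sigma g)$. Here $\sigma>0$, $\tilde f\sim f$, and $g$ is independent of $(\tilde f,Z)$. The triples $(f,Z_n,Y_n)$ have the same limit.

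By (F3), $\|\tilde f(Z+\sigma g)\|<\infty$. Since $g$ is symmetric, also $\|\tilde f(Z-\sigma g)\|<\infty$. Subtracting gives $\|\tilde fg\|<\infty$, and (F1) gives $\|f\otimes\gamma\|<\infty$. ∎

Taking $b^{(n)}=n^{-1/2}\chi_{\{n+1,\dots,2n\}}$ gives the first implication below. The second follows from (F1) and (F4).
$$f\in X,\ \mu_X(f)<\infty\ \Longrightarrow\ f\in\mathcal T(X);\qquad\quad 0\ne f\in\mathcal T(X)\ \Longrightarrow\ G\subset X.\tag{5}$$
Together with (2), this yields
$$\mathcal S(X)\subset\mathcal M(X)\subset\mathcal T(X)\qquad\text{if }G\subset X.\tag{6}$$

By (F4), $\mathcal S(X)\neq\{0\}$ also forces $G\subset X$. Moreover $\mathcal S(X)\subset X_\circ$, since $\|f^*\chi_{(0,t)}\|\le\|f^*\gamma\|/\gamma(t)\to0$ as $t\to0$.

Everything in this section applies equally to $X'$.

## 3. Proof of Theorem 1

### Part (a)

Let $Q$ be a bounded projection onto $\mathcal R_w$. By Lemma 6, $Q=RU$ for a bounded operator $U:X(w)\to\ell_2$ with $Ur_k=e_k$, the $k$th unit vector. Below, $\mathbb E_\delta$ denotes the average over auxiliary independent symmetric signs $\delta_k$.

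Let $a$ have finite support $I$ and $\|a\|_2=1$. The classical imaginary Riesz products
$$f_\delta=\operatorname{Im}\prod_{k\in I}(1+\mathrm i\,\delta_ka_kr_k)$$
satisfy $\|f_\delta\|_\infty\le\sqrt e$ and $\mathbb E_\delta\,\delta_kf_\delta=a_kr_k$ for $k\in I$. Put $b^\delta=Uf_\delta$. Since $w\in X$, there is a constant $K$, independent of $a$ and $\delta$, such that
$$\|b^\delta\|_2\le K,\qquad\|wRb^\delta\|\le K,\qquad \mathbb E_\delta\,\delta_kb_k^\delta=a_k\quad(k\in I).\tag{7}$$

Take $I=\{n+1,\dots,2n\}$ and $a=n^{-1/2}\chi_I$. By (7), some $b=b^\delta$ satisfies $\sum_{k\in I}|b_k|\ge\sqrt n$. Let $F_n=\{k\in I:|b_k|\le n^{-1/4}\}$. Then $\sum_{k\in I\setminus F_n}|b_k|\le K^2n^{1/4}$, so
$$\Big(\sum_{k\in F_n}b_k^2\Big)^{1/2}\ge n^{-1/2}\sum_{k\in F_n}|b_k|\ge1-K^2n^{-1/4}.$$
Lemma 9 gives $w\in\mathcal T(X)$, and (5) gives $G\subset X$.

Under either additional hypothesis, we claim that there is $N$ with
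$$\sup_k\big|\big(U(\chi_{\{w>N\}}r_k)\big)_k\big|\le\tfrac12.\tag{8}$$

If $w\in X_\circ$, then $\|w\chi_{\{w>N\}}\|\to0$, because $w\chi_{\{w>N\}}\le2|w-h|$ whenever $|h|\le N/2$. This gives (8).

If $Q$ is integral with kernels $h_k$, then $h_k\in L_1$ and $(\int fh_k)_k\in\ell_2$ for every $f\in L_\infty$. So $h_k\to0$ weakly in $L_1$. By the Dunford–Pettis theorem, $(h_k)$ is uniformly integrable, which again gives (8).

The operator $Af=U(\chi_{\{w\le N\}}f)$ is bounded from the unweighted space $X$ to $\ell_2$, and $d_k:=(Ar_k)_k\ge1/2$ by (8). We now average as in [9] and [11].

Let $f=F(r_1,\dots,r_n)$ and $f^\delta=F(\delta_1r_1,\dots,\delta_nr_n)$. Then $f^\delta\sim f$. The Walsh expansion gives $\mathbb E_\delta\,\delta_kf^\delta=c_k(f)r_k$ for $k\le n$. Hence $d_kc_k(f)=\mathbb E_\delta\,\delta_k(Af^\delta)_k$, and therefore
$$\Big(\sum_{k\le n}c_k(f)^2\Big)^{1/2}\le2\|A\|\,\|f\|.$$
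By (F2), this inequality holds for all $f\in X$ and all $n$. By duality, $\mu_{X'}(1)<\infty$. Now (5) gives $G\subset X'$, that is, $X\subset G'$.

### Part (c)

We have $\chi_Df\in L_1$ for all $f\in X(w)$ exactly when $\chi_D/w\in X'$. In that case, for finitely supported $a$,
$$\langle c(\chi_Df),a\rangle=\int(wf)\,\frac{\chi_D}{w}\,Ra .$$
Consequently
$$\sup\{\|c(\chi_Df)\|_2:\|f\|_{X(w)}\le1\}=\mu_{X'}(\chi_D/w).\tag{9}$$

Suppose the stated conditions hold. Lemma 6 gives $\frac12\mathrm{Id}\le\Gamma_D\le\mathrm{Id}$, so
$$\|P_D\|\le2\mu_X(w)\,\mu_{X'}(\chi_D/w)<\infty.$$
The range of $P_D$ lies in $\mathcal R_w$, and $P_Dr_k=r_k$. Thus $P_D$ is a projection onto $\mathcal R_w$. It is integral, with kernels $h_k=\chi_DR(\Gamma_D^{-1}e_k)$.

Conversely, let $P_D$ be bounded. By Lemma 6,
$$\|c(\chi_Df)\|_2\le\|\Gamma_D^{-1}c(\chi_Df)\|_2\le C_w\|P_Df\|_{X(w)}.$$
So $\mu_{X'}(\chi_D/w)<\infty$ by (9).

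The $L_1$ estimate in Lemma 6 and the Hahn–Banach theorem show that every $b\in\ell_2$ equals $c(\chi_Df)$ for some $f$ with $\|f\|_\infty\le\frac52\|b\|_2$. Taking $b=\Gamma_Da$ gives $Ra=P_Df$. Hence $\mu_X(w)\le\frac52\|P_D\|\,\|w\|$. Finally, (5) applied to $X$ and to $X'$ gives $G\subset X\subset G'$.

### Part (b)

*1 ⇒ 2.* Choose $\kappa>0$ so that $D=\{w\ge\kappa\}$ is large. Then $\chi_D/w\in L_\infty\subset\mathcal M(X')$, and (c) applies.

*2 ⇒ 3.* By (c) and Lemma 6, $(r_k)$ is equivalent in $X(w)$ to the unit vector basis of $\ell_2$. We saw above that $P_D$ is an integral projection.

*3 ⇒ 1.* Part (a) gives $G\subset X\subset G'$. If $w\in X_\circ$, it does so for any bounded projection. By (7), every finitely supported unit vector $a$ satisfies
$$Ra=\mathbb E_\delta\sum_{k\in I}\delta_kb_k^\delta r_k .$$
Here $Rb^\delta\in\mathcal R_w$ has norm at most $K$. If $K_u$ is the unconditional constant, then $\|wRa\|\le K_uK$. Thus $w\in\mathcal M(X)$. ∎

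## 4. Proof of Theorem 2

Let $s_j=\exp(-(j!)^3)$. Then $j!s_j\le1$, $(j+1)!s_{j+1}\le\frac12j!s_j$, and $\sum_j j^2s_j^2<1$. Define
$$K_j(f)=\sup\Big\{\int|fh|:\ \|h\|_\infty\le1,\ \|h\|_2\le s_j\Big\},\qquad\|f\|_X=\sup_j\,j!\,K_j(f).$$
Each $K_j$ is a symmetric norm with the Fatou property, and $K_j(f)\le\min(\|f\|_1,s_j\|f\|_2)$. So $X$ is a symmetric space with the Fatou property, and $G\subset L_2\subset X$.

For $t=s_i^2$ we have
$$\|\chi_{(0,t)}\|_X\le\sup_jj!\min(s_i^2,s_is_j)=i!\,t,\qquad \int_0^t\gamma\ge t\gamma(t)\ge(i!)^{3/2}t .$$
Hence $\gamma\notin X'$, and $X\not\subset G'$.

**The weight.** Choose disjoint sets $A_j\in\sigma(\tau)$ with $m(A_j)=j^2s_j^2$. For $k\ne l$, the function $r_kr_l$ is orthogonal to every finite product of the functions $r_{3i-2}r_{3i-1}r_{3i}$. Thus $\mathbb E[r_kr_l\mid\tau]=0$, and $(r_k)$ is orthonormal for the normalized measure on each $A_j$. In particular, for $\|a\|_2=1$,
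$$\|\chi_{A_j}Ra\|_2=js_j,\qquad\|\chi_{A_j}Ra\|_1\le j^2s_j^2.$$

Let $w=(j\cdot j!\,s_j^2)^{-1}$ on $A_j$, and $w=1$ outside $\bigcup_j A_j$. Then $w\ge1$. To estimate $K_i(wRa)$, use the $L_1$ bound on the sets $A_j$ with $j>i$, and the $L_2$ bound elsewhere:
$$i!\,K_i(wRa)\le i!s_i+\sum_{j\le i}\frac{i!s_i}{j!s_j}+\sum_{j>i}\frac{i!}{(j-1)!}\le5.$$
So $w\in X$ and $\mu_X(w)\le5$.

**The projection.** Let $a$ be finitely supported with $\|a\|_2=1$, and let $j\ge\|a\|_1$. The function $h=\chi_{A_j}Ra/j$ is admissible in the definition of $K_j$. Hence, for $f\in X(w)$,
$$\Big|\frac1{m(A_j)}\int_{A_j}fRa\Big|=j!\,\Big|\int wfh\Big|\le\|f\|_{X(w)}.\tag{10}$$

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and put
$$\phi_k(f)=\lim_{j\to\mathcal U}\frac1{m(A_j)}\int_{A_j}fr_k .$$
By (10), these limits are finite and $\|(\phi_k(f))_k\|_2\le\|f\|_{X(w)}$. By orthonormality, $(\phi_k)$ is biorthogonal to $(r_k)$. Therefore $Qf=\sum_k\phi_k(f)r_k$ is a projection onto $\mathcal R_w$ of norm at most $5$. ∎

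## 5. Proof of Theorem 3

### Parts (a) and (b)

Necessity follows from Theorem 1(c), Theorem 1(a) and (5), because $\mathcal T(X)$, $\mathcal T(X')$ and $X_\circ$ are rearrangement invariant.

For sufficiency, put $w=v\circ\tau$. If $v\in\mathcal T(X)$, then $G\subset X$ by (5), and $w\in\mathcal M(X)$ by (4). Likewise, if $1/v\in\mathcal T(X')$, then $X\subset G'$ and $1/w=(1/v)\circ\tau\in\mathcal M(X')$. Now apply Theorem 1(c) for (a), and Theorem 1(b) for (b).

### Part (c)

Sufficiency follows from (6) and Theorem 1(b).

Conversely, suppose $\mathcal R_w$ is complemented for every weight $w\sim v$. By Theorem 1(a), $v\in\mathcal T(X)$ and $G\subset X$. It suffices to prove $v\in\mathcal S(X)$. Indeed, then $v\in X_\circ$, and Theorem 1(a) gives $X\subset G'$.

We may assume $v=v^*$. Suppose that $\|v\gamma\|=\infty$, so that also $\|vg^*\|=\infty$. We shall construct a disjoint sequence of bounded functions equivalent to the unit vector basis of $\ell_2$.

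**Step 1. A probabilistic model of the weight.** Put $t_0=1$. Inductively choose $0<t_j\le t_{j-1}/2$ so that the bounded function
$$v_j(s)=v\big(t_j+(t_{j-1}-t_j)s\big)$$
satisfies $\|v_jg^*\|>2j/t_{j-1}$. This is possible by (F3), since $v_j(s)\uparrow v(t_{j-1}s)\ge v(s)$ as $t_j\downarrow0$.

Let $\xi_n=n^{-1/2}(r_1+\dots+r_n)$. Then $\xi_n^*\to g^*$ a.e., and $\sup_n\|\xi_n\|<\infty$ because $G\subset X$. So we can choose $n_j$ with
$$2j/t_{j-1}\le\|v_j\xi_{n_j}^*\|\le\sqrt{n_j}/j .$$

Take independent symmetric signs $(\varepsilon_i)_{i\in\Lambda}$, where $\Lambda=\Lambda_0\sqcup\Lambda_1\sqcup\cdots$, the set $\Lambda_0$ is countably infinite, and $|\Lambda_j|=n_j$ for $j\ge1$. From the signs in $\Lambda_0$ build two independent variables $\eta,\eta'$, uniform on $[0,1]$. For $j\ge1$ put
$$S_j=n_j^{-1/2}\sum_{i\in\Lambda_j}\varepsilon_i,\qquad H_j=\{t_j<\eta\le t_{j-1}\}.$$

On the event $\{|S_j|=s\}$, set $\theta_j=\mathbb P(|S_j|>s)+\eta'\,\mathbb P(|S_j|=s)$. Then $\theta_j$ is uniform on $[0,1]$, is independent of $\eta$, and satisfies $|S_j|=\xi_{n_j}^*(\theta_j)$. Define
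$$w=\sum_j\chi_{H_j}v_j(\theta_j),\qquad y_j=\chi_{H_j}wS_j .$$
Then $w\sim v$, and the $y_j$ are bounded and disjoint. The distribution function of $|y_j|$ is $t_{j-1}-t_j$ times that of $v_j\xi^*_{n_j}$. By (F1),
$$j\le\|y_j\|\le\sqrt{n_j}/j.\tag{11}$$

**Step 2. Realizations on $[0,1]$.** Let $1\le m_j\le n_j$ be arbitrary integers, and choose $V_j\subset\Lambda_j$ with $|V_j|=m_j$. Realize the signs $\varepsilon_i$ as in Lemma 8, taking $B_i$ to be a singleton for $i\in\bigcup_jV_j$ and a triple otherwise.

Now $w$ is a weight on $[0,1]$ with $w\sim v$. The joint distribution of $(y_j)$ does not depend on the choice of $(m_j)$. Define orthonormal vectors $u_j\in\ell_2$ and functions $z_j$ by
$$Ru_j=m_j^{-1/2}\sum_{i\in V_j}\varepsilon_i,\qquad z_j=(m_j/n_j)^{1/2}y_j .$$
For finitely supported $a$, put $Ta=wRa-\sum_j\langle a,u_j\rangle z_j\in X$. We claim that
$$\|Ta\|\le C\|a\|_2 .\tag{12}$$

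Let $\alpha_i=a_k$ if $B_i=\{k\}$, and $\alpha_i=0$ if $B_i$ is a triple. Let $\bar\alpha_j$ be the mean of $\alpha_i$ over $\Lambda_j$, and put
$$\beta_j=\sqrt{n_j}\,\bar\alpha_j=(m_j/n_j)^{1/2}\langle a,u_j\rangle .$$
Then $Ta=w(Z_0+Z_1+Z_2)$, where $Z_0$ is the part of $Ra$ indexed by the triples, and
$$Z_1=\sum_{j\ge1}\sum_{i\in\Lambda_j}(\alpha_i-\bar\alpha_j)\varepsilon_i,\qquad Z_2=\sum_j\chi_{H_j}\sum_{l\ne j}\beta_lS_l .$$

Lemma 8 bounds $\|wZ_0\|$.

On $H_j$, the weight is a function of $(\eta',S_j)$. The sum $\sum_{l\ne j}\beta_lS_l$ is independent of $(\eta,\eta',S_j)$, and $\sum_l\beta_l^2\le\|a\|_2^2$. So $Z_2$ is $\|a\|_2$-subgaussian given $\sigma(w,\eta)$.

For $Z_1$, identify $\Lambda_j$ with $\mathbb Z/n_j\mathbb Z$. The $j$th inner sum is the average over $h\in\mathbb Z/n_j\mathbb Z$ of
$$\sum_i(\alpha_i-\alpha_{h-i})\varepsilon_i=\sum_{\{i,l\}:\ i+l=h,\ i\ne l}(\alpha_i-\alpha_l)(\varepsilon_i-\varepsilon_l).$$
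Fix $h$, and condition on the pair sums $\varepsilon_i+\varepsilon_l$ and on the unpaired signs. These data determine $S_j$. Given them, the right side is a Rademacher sum whose squared coefficients add up to at most $8\sum_{i\in\Lambda_j}\alpha_i^2$. By convexity of the exponential,
$$\mathbb E\Big[\exp\Big(\lambda\sum_{i\in\Lambda_j}(\alpha_i-\bar\alpha_j)\varepsilon_i\Big)\,\Big|\,S_j\Big]\le\exp\Big(4\lambda^2\sum_{i\in\Lambda_j}\alpha_i^2\Big).$$
The blocks are independent, so $Z_1$ is $\sqrt8\|a\|_2$-subgaussian given $\sigma(\eta,\eta',S_1,S_2,\dots)$. The weight is measurable with respect to this $\sigma$-algebra.

Since $\|w\otimes\gamma\|=\|v\otimes\gamma\|<\infty$, Lemma 7 completes the proof of (12).

**Step 3. A projection splits the indices.** We show that for every choice of $(m_j)$ there are a constant $K$ and a decomposition $\mathbb N=J_1\cup J_2$ such that, for finitely supported $b$,
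$$\|b\|_2\le K\Big\|\sum b_jz_j\Big\|\ \ \text{if }\operatorname{supp}b\subset J_1,\qquad \Big\|\sum b_jz_j\Big\|\le K\|b\|_2\ \ \text{if }\operatorname{supp}b\subset J_2.\tag{13}$$

By hypothesis there is a bounded projection $Q=RU$ onto $\mathcal R_w$. Put $\psi_j(f)=\langle U(f/w),u_j\rangle$ for $f\in X$.

Let $F\subset\mathbb N$ be finite. Disjointness, (12) and Lemma 6 give
$$\Big\|\sum_{j\in F}\langle a,u_j\rangle z_j\Big\|\le\|wRa\|+\|Ta\|\le C'\|wRa\|$$
for finitely supported $a$. By continuity, the bound between the outer terms extends to all $Ra\in\mathcal R_w$. Hence there is $C_1$, independent of $F$, with
$$\|(\psi_j(f))_j\|_2\le C_1\|f\|,\qquad\Big\|\sum_{j\in F}\psi_j(f)z_j\Big\|\le C_1\|f\|\qquad(f\in X).\tag{14}$$

Since $1=\psi_j(wRu_j)=\psi_j(z_j)+\psi_j(Tu_j)$, the sets
$$J_1=\{j:\psi_j(z_j)\ge\tfrac12\},\qquad J_2=\{j:\psi_j(Tu_j)\ge\tfrac12\}$$
cover $\mathbb N$. Averaging over signs gives
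$$b_j\psi_j(z_j)=\mathbb E_\delta\,\delta_j\psi_j\Big(\sum_l\delta_lb_lz_l\Big),\qquad b_j\psi_j(Tu_j)=\mathbb E_\delta\,\delta_j\psi_j\Big(T\sum_l\delta_lb_lu_l\Big).$$

If $b$ is supported in $J_1$, take the $\ell_2$ norm in the first identity. Disjointness and (14) give $\frac12\|b\|_2\le C_1\|\sum b_jz_j\|$.

If $b$ is supported in $J_2$, multiply the second identity by $z_j$ and sum over the support of $b$. Disjointness, (14) and (12) give $\frac12\|\sum b_jz_j\|\le C_1C\|b\|_2$.

This proves (13). In particular, $\|z_j\|\ge1/K$ on $J_1$, and $\|z_j\|\le K$ on $J_2$.

**Step 4. Two choices of $(m_j)$.** By (11), for each $\lambda\in[1/j,j]$ we can choose $m_j$ so that $\lambda\le\|z_j\|\le2\lambda$. Indeed, take the least $m_j$ for which $\|z_j\|\ge\lambda$. Put $x_j=y_j/\|y_j\|$.

First take pairwise disjoint infinite sets $I_q\subset\{q,q+1,\dots\}$, $q\ge1$. Choose $(m_j)$ so that $q\le\|z_j\|\le2q$ for $j\in I_q$, and let $K$ be the constant in (13). Fix $q>K$ and put $I=I_q$. Then $I\subset J_1$, so $(x_j)_{j\in I}$ satisfies a lower $\ell_2$ estimate. This property depends only on the joint distribution of $(y_j)$, so it holds in every realization.

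Next take pairwise disjoint infinite sets $I_q'\subset I\cap\{q,q+1,\dots\}$. Make a new choice of $(m_j)$ so that $1/q\le\|z_j\|\le2/q$ for $j\in I_q'$. For sufficiently large $q$, the set $I_q'$ lies in the new $J_2$. So $(x_j)_{j\in I_q'}$ also satisfies an upper $\ell_2$ estimate.

This disjoint sequence in $X_\circ$ is equivalent to the unit vector basis of $\ell_2$, contrary to the hypothesis. ∎

## 6. Proofs of Theorem 4 and Corollary 5

### Proof of Theorem 4

*1 ⇔ 2.* By (2) and (6), condition 2 implies condition 1. Conversely, assume condition 1 and let $f\in\mathcal T(X)$. By (4), $f\circ\tau\in\mathcal M(X)=\mathcal S(X)$. Hence $f\in\mathcal S(X)$.

*3 ⇒ 2.* Let $f\in\mathcal T(X)$. On the square $(0,\sqrt t)^2$, which has measure $t$, we have $f^*\otimes\gamma\ge f^*(\sqrt t)\gamma(\sqrt t)$. Since $\gamma(t)\le\sqrt2\,\gamma(\sqrt t)$, it follows that
$$f^*(\sqrt t)\gamma(t)\le\sqrt2\,(f\otimes\gamma)^*(t)\quad\text{a.e.}$$
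So the function $t\mapsto f^*(\sqrt t)$ belongs to $\mathcal S(X)$. Applying (3) to it gives $f\in\mathcal S(X)$.

*1 ⇒ 3.* By the closed graph theorem and (2), $\|f^*\gamma\|\le C\mu_X(f)$ on $\mathcal M(X)$. Let $x\ge0$ be bounded and nonincreasing. Taking $f=x\circ\tau$ and using (4), we obtain
$$\|x\gamma\|\le C_0\|x\otimes\gamma\|.\tag{15}$$

Fix $0<\epsilon<1$ and put $\theta=1-\epsilon$. For $0<t<1/3$, remove from the unit square of points $(s,u)$ the three sets
$$\{s\le t\},\qquad\{u\le t\},\qquad\{s\le t^\theta,\ u\le t^\epsilon\}.$$
Their total measure is at most $3t$. At every remaining point, either $s>t^\theta$ and $u>t$, or $s>t$ and $u>t^\epsilon$. Hence
$$(x\otimes\gamma)^*(3t)\le x(t^\theta)\gamma(t)+x(t)\gamma(t^\epsilon).\tag{16}$$

Define $d\in(0,1)$ by $\gamma(d)^2=1/\epsilon$. We have $\gamma(t^\epsilon)^2\le1+\epsilon\gamma(t)^2$. Considering $t\le d$ and $t>d$ separately, we get
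$$x(t)\gamma(t^\epsilon)\le\sqrt{2\epsilon}\,x(t)\gamma(t)+\sqrt2\,x(d).$$
Also $x(d)\,\|\chi_{(0,d^{1/\theta})}\|\le\|x(t^\theta)\gamma(t)\|$. Combining these bounds with (15), (16) and (F1) gives
$$\|x\gamma\|\le3C_0\sqrt{2\epsilon}\,\|x\gamma\|+C_\epsilon\|x(t^\theta)\gamma(t)\|,$$
with $C_\epsilon$ independent of $x$.

The left side is finite, since $x$ is bounded and $\gamma\in X''$. Choose $\epsilon$ so that $3C_0\sqrt{2\epsilon}\le1/2$, and absorb the first term. Applying the result to the function $x(t^{1/\theta})$ gives
$$\|x(t^{1/\theta})\gamma(t)\|\le2C_\epsilon\|x\gamma\|.$$
Iterate this $N$ times, where $\theta^{-N}\ge2$. Since $x(t^2)\le x(t^{\theta^{-N}})$, we obtain (3) for bounded functions. Truncation and (F3) give (3) in general. ∎

### Proof of Corollary 5

(a) If $\mathcal R_w$ is complemented, Theorems 1(a) and 4 give $w\in\mathcal T(X)=\mathcal S(X)\subset X_\circ$. Theorem 1(a) then gives $X\subset G'$. The converse follows from (6) and Theorem 1(b).

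(b) If both spaces satisfy (3), combine Theorems 1(c) and 4. If $X$ fails (3), choose $f\in\mathcal M(X)\setminus\mathcal S(X)$ and put $w=1+|f|$. If $X'$ fails (3), choose $f\in\mathcal M(X')\setminus\mathcal S(X')$ and put $w=(1+|f|)^{-1}$. In both cases $P$ is bounded in $X(w)$, but (1) fails. ∎

**Example 10.** The space $\operatorname{Exp}L$ satisfies (3), since its norm is equivalent to $\sup_t f^*(t)/\gamma(t)^2$. We construct a space with an equivalent fundamental function that fails (3).

Let $\lambda_i=4^{i^2}$ and $t_i=e^{1-\lambda_i}$, so that $\gamma(t_i)^2=\lambda_i$. Write $f^{**}(t)=t^{-1}\int_0^tf^*$, and put
$$\|f\|_X=\|f\|_{\operatorname{Exp}L}+\sum_{i\ge1}f^{**}(t_i)/\lambda_i .$$
This is a symmetric norm with the Fatou property. Since $\gamma^{**}\le\sqrt2\gamma$, we have $\gamma\in X$, so $G\subset X$.

Sum geometric series separately over $t_i\le s$ and $t_i>s$, using that $t\gamma(t)^2$ increases. This gives $\sum_i\min(1,s/t_i)/\lambda_i\le4\gamma(s)^{-2}$. So the fundamental function of $X$ is equivalent to $\gamma^{-2}$, as is that of $\operatorname{Exp}L$.

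Let $f=\sum_{j\ge1}\lambda_j^{1/2}\chi_{(0,t_j^2)}$. Then $f\le2\gamma$ everywhere, and $f\le2\lambda_{i-1}^{1/2}$ on $[t_i^2,1]$. Hence $f\gamma\in\operatorname{Exp}L$ and
$$(f\gamma)^{**}(t_i)\le C\big(1+\sqrt{\lambda_{i-1}\lambda_i}\big).$$
Thus $f\gamma\in X$. On the other hand, $f(t^2)\gamma(t)\ge\lambda_i$ on $(0,t_i)$ for every $i$, so this function is not in $X$. Therefore (3) fails, and $\mathcal M(X)$ is not symmetric.

## References

1. S. V. Astashkin, *Rademacher functions in weighted symmetric spaces*, Israel J. Math. 218 (2017), 371–390; arXiv:1508.00734.
2. S. V. Astashkin, *The Rademacher System in Function Spaces*, Birkhäuser, 2020.
3. S. V. Astashkin and G. P. Curbera, *Symmetric kernel of Rademacher multiplicator spaces*, J. Funct. Anal. 226 (2005), 173–192.
4. S. V. Astashkin and G. P. Curbera, *Rademacher multiplicator spaces equal to $L^\infty$*, Proc. Amer. Math. Soc. 136 (2008), 3493–3501.
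5. S. V. Astashkin and G. P. Curbera, *Rearrangement invariance of Rademacher multiplicator spaces*, J. Funct. Anal. 256 (2009), 4071–4094.
6. S. V. Astashkin and G. P. Curbera, *A weighted Khintchine inequality*, Rev. Mat. Iberoam. 30 (2014), 237–246.
7. S. V. Astashkin and G. P. Curbera, *Local Khintchine inequality in rearrangement invariant spaces*, Ann. Mat. Pura Appl. 194 (2015), 619–643.
8. C. Bennett and R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.
9. J. Lindenstrauss and L. Tzafriri, *Classical Banach Spaces II*, Springer, 1979.
10. V. A. Rodin and E. M. Semenov, *Rademacher series in symmetric spaces*, Anal. Math. 1 (1975), 207–222.
11. V. A. Rodin and E. M. Semenov, *The complementability of a subspace that is generated by the Rademacher system in a symmetric space*, Funct. Anal. Appl. 13 (1979), 150–151.
12. M. Veraar, *On Khintchine inequalities with a weight*, Proc. Amer. Math. Soc. 138 (2010), 4119–4121.
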